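# Cometric multiplicity-free representations of primitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai and Ito conjectured in 1984 that a primitive cometric association scheme with sufficiently many classes is metric. We prove this for the schemes afforded by permutation groups, and list the schemes that occur. For symmetric groups the proof uses the classification of multiplicity-free permutation characters by Saxl and Wildon. For groups of Lie type we show that a primitive multiplicity-free permutation character of large rank has a constituent with many Galois conjugates, unless the point stabiliser is parabolic.

*Keywords:* multiplicity-free, permutation character, primitive group, association scheme, $Q$-polynomial, distance-transitive graph

This paper contains two theorems on the multiplicity-free permutation characters of finite primitive groups. The first settles, for permutation groups, the cometric half of a conjecture of Bannai and Ito. The second is needed in its proof.

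Let $G$ be a finite transitive permutation group on $\Omega$, and let $H$ be the stabiliser of a point $x_0$. The *suborbits* are the orbits of $H$ on $\Omega$, including $\{x_0\}$. The *orbitals* are the orbits of $G$ on $\Omega\times\Omega$. Their common number $d+1$ is the *rank*.

Suppose that every orbital is self-paired, so that the orbitals form a symmetric association scheme with $d$ classes. The permutation character is then multiplicity-free, and
$$\mathbf C^\Omega=W_0\oplus W_1\oplus\cdots\oplus W_d,$$
where $W_0$ consists of the constant functions, and each $W_i$ is irreducible and closed under complex conjugation. Each $W_i$ contains a unique $H$-invariant function $\omega_i$ with $\omega_i(x_0)=1$.

We call $G$ *metric* if its orbitals are the distance relations of a graph, which is then distance-transitive. We call $G$ *cometric*, or *$Q$-polynomial*, if the $W_i$ can be numbered so that $\omega_i$ is a polynomial of degree $i$ in $\omega_1$. For example, $S_n$ acting on $k$-subsets has both properties, with $W_i$ affording $\chi^{(n-i,i)}$.

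The multiplicity-free permutation characters of symmetric groups were classified by Saxl [24], Wildon [26], and Godsil and Meagher [8]. Inglis, Liebeck and Saxl [13] treated the primitive actions of linear groups, and Baddeley [1] studied multiplicity-free groups by O'Nan–Scott type. A main purpose of such lists is to find the metric and cometric actions, which are finite counterparts of the compact symmetric spaces of rank one. The guiding problem is the following [2, p. 312].

**Conjecture (Bannai, Ito).** *A primitive association scheme with sufficiently many classes is metric if and only if it is cometric.*

Metric groups have been studied intensively since the reduction theorem of Praeger, Saxl and Yokoyama [23], and their classification is close to complete [3, 12]. Much less is known on the cometric side, where there is no graph to start from. Kiyota and Suzuki [14] dealt with the conjugacy class schemes of finite groups. Martin and Williford [20] showed that only finitely many cometric schemes have a given value of $\dim W_1\ge3$. We know of no earlier reduction theorem or classification for cometric groups.

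**Theorem 1.** *There is a constant $d_0$ with the following property. Let $G$ be a finite primitive permutation group of rank greater than $d_0$, with all orbitals self-paired. Then $G$ is cometric if and only if its orbitals are the distance relations of one of:*

(a) *a polygon, a Hamming graph, a halved cube, a folded cube or a folded halved cube;*

(b) *a bilinear, alternating or Hermitian forms graph;*

(c) *a Johnson graph or a folded Johnson graph;*

(d) *a Grassmann graph, a dual polar graph or a half dual polar graph.*

*In particular, every cometric primitive group of sufficiently large rank is metric.*

These graphs are described in [4, Chapter 9]. They are known to be cometric (see also [2, §III.6]), so only necessity has to be proved.

All characters of symmetric groups are rational. Our second theorem shows that groups of Lie type behave very differently, and this allows us to avoid classifying their multiplicity-free actions.

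**Theorem 2.** *For each $c\in\mathbf N$ there is a constant $d(c)$ with the following property. Let $G$ be a primitive almost simple group with socle $T$ of Lie type. Suppose that the permutation character of $G$ is multiplicity-free, and that each of its constituents has at most $c$ Galois conjugates. Then either the point stabiliser in $T$ is parabolic, or the rank is at most $d(c)$.*

Theorem 1 is proved in §1, assuming Theorem 2, which is proved independently in §2. Both proofs use the classification of finite simple groups, and we have not computed the constants. We do not treat schemes that are not afforded by groups, nor the implication from metric to cometric. Two known examples in §3 show that the hypotheses of Theorem 1 are needed.

We write $\operatorname{cl}(G)$ for the number of conjugacy classes of $G$, and $\varphi$ for Euler's function. A multiplicity-free action satisfies
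$$|\Omega|\le\sum_{\chi\in\operatorname{Irr}G}\chi(1)\le\bigl(\operatorname{cl}(G)\,|G|\bigr)^{1/2}.\tag{1}$$

## 1. Proof of Theorem 1

Let $G$ be primitive and cometric. Put $\omega=\omega_1$ and $\mathrm{Pol}_t=W_0\oplus\cdots\oplus W_t$, with $\mathrm{Pol}_t=\mathbf C^\Omega$ for $t\ge d$.

Let $\hat x$ be the real unit vector along the projection to $W_1$ of the characteristic function of $x$, so that $\omega(x)=\langle\hat x_0,\hat x\rangle$. The translates of $\omega^t$ span the same space as the products of $t$ functions from $W_1$. The definition therefore gives the following standard facts.

- $\mathrm{Pol}_t$ is spanned by the products of at most $t$ functions from $W_1$. In particular, $W_1$ separates the points of $\Omega$.
- The $H$-invariant functions in $\mathrm{Pol}_t$ are the polynomials in $\omega$ of degree at most $t$. In particular, $\omega$ takes different values on different suborbits.

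We need three lemmas. The first is in the spirit of Delsarte's theory [6], and is a dual form of Terwilliger's bound on multiplicities [4, §4.4]. The second adapts the argument used for McKay graphs in [18].

**Lemma 3.** *A non-zero function in $\mathrm{Pol}_t$ vanishes identically on at most $2t$ suborbits. A non-identity element of $G$ fixes pointwise at most two suborbits.*

*Proof.* If $f\in\mathrm{Pol}_t$ is non-zero, then the average of $|f|^2$ over $H$ is a non-zero polynomial in $\omega$ of degree at most $2t$. Each suborbit on which $f$ vanishes gives a different root.

If $g$ fixes three suborbits pointwise, it follows that $f^g-f=0$ for all $f\in W_1$. Since $W_1$ separates points, $g=1$. $\square$

**Lemma 4.** *If every non-trivial orbital graph has diameter at most $D$, then $d\le 2D^2\log|\Omega|+1$.*

*Proof.* As $\omega$ sums to zero, there is a point $y$ with $\|\hat x_0-\hat y\|\ge\sqrt2$. Given $x\ne x_0$, join $x_0$ to $y$ in the orbital graph containing $(x_0,x)$. This shows that $D\|\hat x_0-\hat x\|\ge\sqrt2$, and so $\omega(x)\le1-D^{-2}$.

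Let $t=\lceil2D^2\log|\Omega|\rceil$ and $f=((1+\omega)/2)^t\in\mathrm{Pol}_t$. Then $f(x_0)=1$, and $0\le f\le1/|\Omega|$ elsewhere. Since $|\omega_d|\le1$, the function $f$ is not orthogonal to $\omega_d$. Hence $t\ge d$. $\square$

**Lemma 5.** *If $\dim W_1>2$, then each constituent of the permutation character has at most two Galois conjugates.*

*Proof.* Martin and Williford [20], using a theorem of Suzuki [25], proved that the splitting field of a cometric scheme with $\dim W_1>2$ has degree at most $2$ over $\mathbf Q$. This field contains the entries of the projections onto the $W_i$. Conjugating a constituent conjugates its projection. $\square$

From now on $d$ is large. Following the plan of [23], we take in turn the cases of the O'Nan–Scott theorem [16]. Let $N$ be the socle of $G$.

### 1.1. Affine groups

Identify $\Omega$ with $N$. Each $W_i$ is spanned by an $H$-orbit $X_i$ on the dual group $\widehat N$. By the description of $\mathrm{Pol}_t$, the set $X_0\cup\cdots\cup X_t$ is the ball of radius $t$ in the Cayley graph of $\widehat N$ with connection set $X_1$. So $\widehat N\rtimes H$ acts primitively and distance-transitively on this graph, which has diameter $d$.

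The primitive distance-transitive graphs of affine type have been classified [3]. Those of sufficiently large diameter appear in (a) or (b), and so are cometric. Duality of translation schemes interchanges the metric and cometric properties [4, §2.10]. Hence $G$ is metric. A second application of the classification puts its graph in (a) or (b).

### 1.2. Product actions

In the product action and twisted wreath cases we have
$$\Omega=\Delta_1\times\cdots\times\Delta_k,\qquad N=M_1\times\cdots\times M_k,\qquad k\ge2.$$
Here $M_i$ is perfect and transitive on $\Delta_i$, and $G$ permutes the coordinates transitively. Write $x_0=(\delta_1,\ldots,\delta_k)$. The *ball of radius $\rho$* consists of the points differing from $x_0$ in at most $\rho$ coordinates. It is a union of suborbits.

For $S\subseteq\{1,\ldots,k\}$, let $F_S$ be the space of functions that depend only on the coordinates in $S$ and sum to zero in each of them. An irreducible $N$-submodule of $\mathbf C^\Omega$ lies in $F_S$ exactly when $S$ is the set of $i$ for which $M_i$ acts non-trivially on it. By Clifford's theorem, each $W_j$ is the sum of its intersections with the $F_S$, for $S$ in a single $G$-orbit. We call $|S|$ the *level* of $W_j$.

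Let $s$ be the level of $W_1$. Fix an irreducible $N$-submodule $U\cong\bigotimes_{i\in S}U_i$ of $W_1$, where $|S|=s$.

Suppose first that $s=1$. Multiplying functions of two different coordinates shows that $W_2$ has level $2$. So the functions of the first coordinate that lie in $\mathrm{Pol}_2$ already lie in $\mathrm{Pol}_1$, and therefore form an algebra. This algebra separates the points of $\Delta_1$, so it contains every function on $\Delta_1$. It follows that $\mathrm{Pol}_t=\bigoplus_{|R|\le t}F_R$ and $d=k$. Thus the orbitals are the $k+1$ Hamming distances, as in (a).

Now suppose that $s\ge2$ and that $N$ is not regular. Let $\pi_i$ be the operator that averages over the stabiliser of $\delta_i$ in $M_i$. The conjugates of this stabiliser generate $M_i$, so $\pi_i$ is not the identity on $U_i$. Choose a non-zero function
$$f\in\prod_{i\in S}(1-\pi_i)\,U.$$
It vanishes whenever $x_i=\delta_i$ for some $i\in S$, and hence on the ball of radius $s-1$. By Lemma 3, $s=2$ and the ball of radius $1$ consists of just two suborbits. An $H$-invariant function in $\bigoplus_{|R|\le1}F_R$ is determined by its values on this ball. So only one $W_j$ has level $1$.

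Take $i\in S$ and an orthonormal basis $u_1,u_2,\ldots$ of $(1-\pi_i)U$. The function $\sum_a|u_a|^2$ is non-zero, lies in $\mathrm{Pol}_2$, depends only on $x_i$, and vanishes at $x_0$. Therefore $W_2$ is the constituent of level $1$. If $k=2$, this gives $\mathrm{Pol}_4=\mathbf C^\Omega$, so $d\le4$.

If $k\ge3$, choose a translate $S'\ne S$ of $S$, and $g\in W_1\cap F_{S'}$ with $fg\ne0$. Write $S=\{i,l\}$ with $i\notin S'$, and take $j\in S'\setminus S$. The product $fg$ sums to zero in coordinates $i$ and $j$. It lies in $\mathrm{Pol}_2$, whose constituents have level at most $2$, so it depends only on these two coordinates. But it vanishes when $x_l=\delta_l$. Hence $fg=0$, a contradiction.

### 1.3. Twisted wreath products

We keep the notation of §1.2, and suppose that $N=T^k$ is regular. Then $H$ acts faithfully on the $k$ coordinates and has the simple group $T$ as a section. So $k$ is large.

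Identify $\Omega$ with $T^k$. The group $H$ preserves the multiset of orders of the coordinates of a point, and $|T|$ has at least three prime divisors. Hence the balls of radius $1$ and $2$ contain at least $4$ and $10$ suborbits respectively.

Let $\chi\in\operatorname{Irr}T$. The character $\psi=\chi\times\cdots\times\chi$ occurs $\chi(1)^k$ times in the permutation character of $N$. As $G$ is multiplicity-free, Clifford theory gives
$$\chi(1)^k\le\sum_{\xi\in\operatorname{Irr}G}\langle\xi{\downarrow_N},\psi\rangle\le|G:N|\le k!.$$
So $\dim U_i\le k$ for each $i\in S$.

By Lemma 3, a function in $U$ is determined by its values on the ball of radius $1$. On the line through $x_0$ in direction $i$ it is a matrix coefficient of $U_i$ if $i\in S$, and is constant otherwise. Therefore $2^s\le\dim U\le1+sk^2$, and so $2s^2<k$.

A random translate of $S$ meets a given set of size $2s$ with probability at most $2s^2/k$. Hence $S$ has three disjoint translates $S_1,S_2,S_3$. Since $\dim U\ge2$, there are non-zero functions $f_j\in W_1\cap F_{S_j}$ vanishing at $x_0$. Their product is a non-zero element of $\mathrm{Pol}_3$ that vanishes on the ball of radius $2$. This contradicts Lemma 3.

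### 1.4. Diagonal actions

Here $N=T^k$, and $N\cap H$ is the diagonal subgroup. The points are the tuples $[t_1,\ldots,t_k]$, taken modulo simultaneous left multiplication. An element of $H$ permutes the coordinates and applies one automorphism of $T$ to all of them. Either $k=2$ or $H$ is primitive on the coordinates.

We first show that $k\le9$. If $k\ge10$, choose non-commuting $a,b\in T$, and a tuple in which $1,a,b,ab$ occur $k-6,1,2,3$ times respectively. Since the orbitals are self-paired, $H$ moves this point to the point with inverted entries. So some map $t\mapsto c\,\alpha(t)$, with $c\in T$ and $\alpha\in\operatorname{Aut}T$, inverts each of $1,a,b,ab$. This forces $c=1$ and $ab=ba$, a contradiction.

Fix a non-trivial orbital graph, and let $\ell(g)$ be the distance from $x_0$ to $x_0g$. The function $\ell$ is subadditive, invariant under inversion, and zero on $H$. Say that two coordinates are equivalent if they agree in every $n\in N$ with $\ell(n)=1$. This relation is $H$-invariant and not universal, so it is equality.

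After multiplying by diagonal elements, we obtain for each $j\ne1$ an element of length $1$ with non-trivial first entry and trivial $j$th entry. Form an iterated commutator of these elements. At each step, conjugate by a diagonal element so that the first entries do not commute. The result is a non-identity element of the first factor $T$, of bounded length.

By Liebeck and Shalev [17], every element of $T$ is a product of $O(\log|T|)$ conjugates of any given non-identity element. Applying this to each factor shows that the graph has diameter $O(\log|T|)$. By Lemma 4,
$$d=O(\log^3|T|).$$

On the other hand, the suborbit of $[1,\ldots,1,t]$ determines $t$ up to automorphisms and inversion. So $d+1\ge\operatorname{cl}(T)/2|\operatorname{Out}T|$. This exceeds any fixed power of $\log|T|$ when $T$ is large. For alternating groups this follows from the growth of the partition function. For groups of Lie type of untwisted rank $r$ over $\mathbf F_q$, counting semisimple classes gives $\operatorname{cl}(T)\ge q^{r/2}/(r+3)$, while $|\operatorname{Out}T|=O(r\log q)$ and $\log|T|=O(r^2\log q)$. Hence $|T|$ is bounded, and so is $d$.

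### 1.5. Alternating and symmetric groups

Let $G$ be $A_n$ or $S_n$, with $n$ large. If $H$ is primitive on the $n$ letters, then $|H|<4^n$ by [22], contradicting (1). If $H$ is intransitive, we obtain a Johnson graph.

Otherwise $\Omega$ is the set of partitions into blocks of a given size. The orbitals of $S_n$ on $\Omega$ are self-paired, so this action is multiplicity-free. By Wildon's classification [26, Theorem 2], valid for $n\ge66$, its point stabiliser is $S_k\wr S_2$ or $S_2\wr S_k$, where $n=2k$. The first gives a folded Johnson graph.

In the second case $\Omega$ is the set of perfect matchings. Let $z$ be the involution whose cycles are the edges of $x_0$. It fixes every matching whose union with $x_0$ has no component with more than four vertices. These matchings make up at least three suborbits. If $z\in G$, this contradicts Lemma 3.

If $z\notin G$, then $G=A_n$ and $k$ is odd. The union of any two matchings then has a component with $2l$ vertices, where $l$ is odd. Both matchings are preserved by a fixed-point-free involution of this component, which is an odd permutation. So $A_n$ and $S_n$ have the same orbitals, and we may replace $G$ with $S_n$.

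### 1.6. Groups of Lie type

Let $G$ be almost simple with socle $T$ of Lie type. Since $T$ has no faithful real representation of dimension at most $2$, Lemma 5 applies. By Theorem 2, $T\cap H$ is parabolic. The rank of $G$ is then at most the order of the Weyl group, so $T$ is a classical group on a space $V$ of large dimension $n$.

Subspaces in the linear case, and maximal totally singular subspaces in the other cases, give the graphs in (d). Two families remain. In each, the rank is bounded if $k=1$, so we may assume that $k\ge2$.

In both we use the following observation. Let $Z$ be an abelian group acting on $\Omega$, and let $f$ be an eigenfunction of $Z$ with character $\psi$. If $f(y)\ne0$, then $\psi$ is trivial on the stabiliser $Z_y$.

**Totally singular $k$-spaces, with $k$ less than the Witt index.** Take hyperbolic pairs $e_i,f_i$, and let $x_0=A=\langle e_1,\ldots,e_k\rangle$. Let $Z$ be the group of isometries $1+\phi$, where $\phi:V/A^\perp\to A$. We identify such an isometry with the form $\beta(u,v)=(u,\phi v)$ on $V/A^\perp$. The forms that occur are all the symmetric, skew-Hermitian or alternating forms, according as $T$ is symplectic, unitary or orthogonal.

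The form $\beta$ fixes $A'\in\Omega$ if and only if $\beta\bigl((A\cap A')^\perp,A'\bigr)=0$. For $u\in V/A^\perp$, put
$$Z(u)=\{\beta:\beta(u,u)=0\}.$$
If $\dim(A\cap A')\ge k-1$, then $A'$ is fixed by some $Z(u)$. These subspaces make up at least three suborbits, since $A'\ne A$ may or may not be perpendicular to $A$. By Lemma 3, every character $\psi$ of $Z$ occurring in $W_1$ is trivial on some $Z(u)$.

Let $y=\langle f_1,e_{k+1},e_3,\ldots,e_k\rangle$. Suppose that an eigenfunction in $W_1$ with character $\psi$ is non-zero at $y$, and choose $u$ as above. We claim that $\psi$ is trivial on $Z(f_1)$. This is clear if $u$ is a multiple of $f_1$. Otherwise, the forms with $f_1$ in their radical fix $y$ and realise every possible value of $\beta(u,u)$. So $Z=Z(u)Z_y$, and $\psi=1$.

Thus every function in $W_1$ is constant on the $Z(f_1)$-orbit of $y$. But a form with $\beta(f_1,f_1)=0$ and $\beta(f_2,f_1)\ne0$ moves $y$. This is a contradiction, since $W_1$ separates points.

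**Flags of dimensions $k$ and $n-k$, with $k<n/2$.** Here $T$ is linear and $G$ involves a graph automorphism. Let $x_0=(A,B)$, and let $Z$ be the group of maps $1+\phi$ with $\phi:V/B\to A$. The characters of $Z$ correspond to linear maps $A\to V/B$, so each has a rank.

For a flag $y=(A',B')$, put $i=\dim A/(A\cap A')$ and $j=\dim B/(B\cap B')$. The flag $y$ is fixed by every $\phi$ that kills $B'$, and by every $\phi$ with image in $A\cap A'$. So if $\min(i,j)\le1$, a character trivial on $Z_y$ has rank at most $1$.

The flags with $\min(i,j)\le1$ make up at least five suborbits. Indeed, coordinate flags realise $(i,j)=(0,0)$, $(1,0)$ and $(2,1)$. They realise $(1,1)$ both with $A'\subset B$, and with $A'\not\subset B$ and $A\not\subset B'$. By Lemma 3, no character of rank at least $2$ occurs in $\mathrm{Pol}_2$.

Now take $y$ with $V=A\oplus B'=A'\oplus B$. Since $Z$ moves $y$, some eigenfunction in $W_1$ with a non-trivial character is non-zero at $y$. This character has rank $1$. The stabiliser of $x_0$ and $y$ induces at least $\mathrm{SL}(A)\times\mathrm{SL}(A')$, which is transitive on the characters of rank $1$. So each of them has an eigenfunction in $W_1$ that is non-zero at $y$. The product of two suitable eigenfunctions is a non-zero element of $\mathrm{Pol}_2$ whose character has rank $2$, a contradiction.

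The sporadic groups have bounded order, so this completes the proof of Theorem 1. $\square$

### 1.7. Corollaries

For symmetric groups no hypothesis on the rank is needed. The next result follows from [26, Theorem 2] and the argument for perfect matchings in §1.5.

**Corollary 6.** *Let $n\ge66$. A faithful primitive action of $S_n$ is cometric if and only if its point stabiliser is $S_k\times S_{n-k}$ with $1\le k<n/2$, or $S_{n/2}\wr S_2$.* $\square$

If all orbital graphs of a multiplicity-free action have rational eigenvalues, then all constituents of the permutation character are rational. So the case $c=1$ of Theorem 2 gives the following.

**Corollary 7.** *In a primitive multiplicity-free action of an almost simple group of Lie type, of sufficiently large rank and with non-parabolic stabiliser, some orbital graph has an irrational eigenvalue.* $\square$

## 2. Proof of Theorem 2

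Let $T$ be defined over $\mathbf F_q$, of characteristic $p$, and fix $x\in\Omega$. Every constituent $\chi$ of the permutation character of $T$ lies under a constituent of that of $G$. Hence:

**(A)** The Galois conjugates of $\chi$ fall into at most $c$ orbits under $G$.

Constituents are supplied by Frobenius reciprocity:

**(B)** If $P\le T$ and a representation $\rho$ of $P$ has a non-zero $P_x$-fixed vector, then $\rho{\uparrow^T}$ shares a constituent with the permutation character of $T$.

We distinguish them by Harish-Chandra theory [5, Chapter 9]. Every irreducible character has a cuspidal support, unique up to conjugacy, and this is compatible with group automorphisms and Galois conjugation.

### 2.1. Bounded Lie rank

Suppose that the Lie rank of $T$ is bounded. If $q$ is also bounded, then so is $|\Omega|$. We therefore take $q$ large, and show that $T_x$ is parabolic. Constants may depend on $c$ and on the Lie rank. The argument is modelled on the fact that a homogeneous variety of rank zero is a flag variety.

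Let $B=U\rtimes S$ be any Borel subgroup of $T$, and let $\theta$ be a linear character of $S$ that is trivial on the image of $B_x$. By (B), some constituent $\chi$ lies in the principal series of $\theta$. By (A), $\chi$ has $O(\log q)$ Galois conjugates. As $\chi$ determines $\theta$ up to the action of the Weyl group, the same is true of $\theta$. So $\theta$ has order $O(\log^2q)$. The group $S$ has boundedly many generators, and therefore
$$|B:B_xU|\le m,\qquad\text{where } m=(\log q)^{O(1)},\tag{2}$$
for every Borel subgroup $B$.

Let $P$ be a parabolic subgroup minimal subject to properly containing $B$. It induces on $Y=P/B$ a $2$-transitive group $\bar P$, whose socle is of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$. Let $X$ be a root group of $\bar P$ and $\bar S$ a two-point stabiliser. Then $|Y|=|X|+1$ and $|\bar P|=|Y||X||\bar S|$. The elements of $\bar S$ that fix more than two points form a subgroup whose index is at least a constant multiple of $q$.

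Let $K$ be the image of $P_x$ in $\bar P$. For each $y\in Y$, (2) shows that $K_y$ contains a conjugate of a subgroup of index at most $m$ in $\bar S$. At least half of the elements of this subgroup fix exactly two points. Counting over all $y$ gives $|K|\ge|Y||\bar S|/4m$, that is,
$$|\bar P:K|\le4m|X|.$$

By the known lists of subgroups of these four families [9, §6.5], a non-parabolic maximal subgroup of the socle has index at least a constant multiple of $|X|^{4/3}$. So either $K$ contains the socle, or its intersection with the socle has index at most $4m$ in a point stabiliser of the socle. In either case, a Sylow $p$-subgroup of $K$ has index at most $4m$ in a root group.

Now choose $B$ so that $U_x$ is a Sylow $p$-subgroup of $T_x$. By (2), we may choose the complement $S$ so that $|S:S_x|\le m$. For large $q$, the Frattini quotient of $U$ is
$$U/\Phi(U)=\bigoplus_\alpha V_\alpha,$$
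where $\alpha$ runs over the simple roots and $V_\alpha$ is the Frattini quotient of the corresponding root group [11, Lemma 7]. Each $V_\alpha$ is the additive group of a field $F_\alpha$, and $S$ acts through a subgroup of bounded index in $\prod_\alpha F_\alpha^\times$.

By the previous paragraph, $U_x$ has non-zero image in each $V_\alpha$. Moreover, $S_x$ has a subgroup that centralises the other summands and acts on $V_\alpha$ as a subgroup of index $O(m)$ in $F_\alpha^\times$. This action is irreducible, because $q$ is large. Taking commutators shows that the image of $U_x$ in $U/\Phi(U)$ contains $V_\alpha$. Hence $U_x=U$.

By Tits' lemma [9, Theorem 2.6.7], $T_x$ is a normal subgroup of $p'$-index in a proper parabolic subgroup $P$. Then $G_x$ normalises $O_p(T_x)=O_p(P)$. Since $G_x$ is maximal, $T_x=P$.

### 2.2. Classical groups of large dimension

Let $V$ be the natural module, of dimension $n$ over the field $F$ of order $Q=p^f$. Thus $Q=q^2$ in the unitary case, and $Q=q$ otherwise. We replace $T$ with its quasisimple cover acting on $V$. In the linear case all subspaces are regarded as totally singular. Fix $b$ large in terms of $c$, and suppose that $n$ is large in terms of $b$.

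By [7], $\operatorname{cl}(T)\le q^{O(n)}$. So (1) gives $|T_x|\ge|T|^{0.49}$. We now use Aschbacher's theorem, the orders of the geometric subgroups, and Liebeck's bound for the remaining maximal subgroups [15, Chapters 3–5]. If $T_x$ is not parabolic, they show that it is the stabiliser of one of:

(i) a decomposition $V=V_1\oplus V_2$, whose summands may be interchanged, or a quadratic extension field of $F$ in $\operatorname{End}V$;

(ii) a structure $V=V_0\otimes_{F_0}F$ with $|F:F_0|=2$, up to scalars;

(iii) a non-degenerate form up to scalars, when $T$ is linear;

(iv) a non-singular point in an orthogonal space, or a quadratic form on a symplectic space, when $q$ is even.

If $T$ is not linear, the summands in (i) are either totally singular, or non-degenerate and orthogonal. Call the action *thin* in case (iv), and in case (i) if a summand has dimension at most $2b+1$. Call it *thick* otherwise.

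**Thick actions.** We find totally singular subspaces $X\subset X'$, of dimensions $b$ and $2b$, with the following property. If $P$ is the stabiliser of this flag, then the image of $P_x$ in
$$\mathrm{PGL}(X)\times\mathrm{PGL}(X'/X)\cong\mathrm{PGL}_b(F)\times\mathrm{PGL}_b(F)$$
lies in the graph of an automorphism.

- In (i), $T_x$ normalises a two-dimensional algebra $E=F\oplus Fe$, which is either $F\times F$ or a field. By thickness there is a totally singular free $E$-submodule $X'$ of rank $b$. Let $X$ be the $F$-span of an $E$-basis. Then $e$ induces an isomorphism $X\to X'/X$.
- In (ii), let $X'$ be spanned by a totally singular $2b$-subspace of $V_0$, and choose $X$ complementary in $X'$ to its conjugate. Conjugation induces a semilinear isomorphism $X\to X'/X$.
- In (iii), let $X'$ be hyperbolic for the given form, and let $X$ be a maximal isotropic subspace of $X'$. The form pairs $X$ perfectly with $X'/X$.

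In each case $P_x$ preserves the isomorphism or pairing up to a scalar, as required.

Let $\theta$ be a faithful character of the cyclic group $\mathbf F_{Q^b}^\times/F^\times$, of order $M=(Q^b-1)/(Q-1)$. Let $\sigma$ be the corresponding cuspidal representation of $\mathrm{PGL}_b(F)$ [10]. For a suitable twist $\sigma'$ of the dual of $\sigma$, the inflation of $\sigma\boxtimes\sigma'$ to $P$ has a non-zero $P_x$-fixed vector.

By (B), some constituent $\chi$ has cuspidal support on a Levi subgroup with two simple factors $\mathrm{SL}_b(F)$, on which it restricts to constituents of $\sigma$ and $\sigma'$. The resulting pair of $\operatorname{Aut}\mathrm{SL}_b(F)$-orbits of characters depends only on the $G$-orbit of $\chi$. By (A), the Galois conjugates of $\sigma$ give at most $2c$ such orbits.

At most $2fb^2$ of the $\varphi(M)$ Galois conjugates of $\theta$ give any one orbit. Here one factor $b$ accounts for characters giving the same $\sigma$, another for linear characters of $\mathrm{PGL}_b(F)$, and $2f$ for field and graph automorphisms. Hence
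$$\varphi(M)\le4cfb^2.$$
But $\varphi(M)\ge\sqrt{M/2}$ and $M\ge2^{f(b-1)}$. For $b$ large in terms of $c$, this is a contradiction for every $f$.

**Thin actions.** If $q$ is bounded, then so is the rank. Indeed, two of the objects being permuted are determined by data in a subspace of bounded dimension, and Witt's theorem applies. It remains to bound $q$.

Let $P$ be the stabiliser of a totally singular flag $X\subset X'$ of dimensions $1$ and $2$. Let $a$ and $a'$ be the scalars by which an element of $P_x$ acts on $X$ and $X'/X$. We choose the flag as follows, where $v_i\in V_i$ are non-zero.

- If $T$ is linear, take $X=\langle v_1+v_2\rangle$ and $X'=\langle v_1,v_2\rangle$. Then $a=a'$.
- If $T$ is symplectic in case (i), choose $X'$ with non-degenerate projection to $V_1$. Then $aa'=1$.
- If $T$ is orthogonal or unitary in case (i), take $X=\langle v_1+v_2\rangle$ with $v_1$ non-singular. Then $a^2=1$ or $a^{q+1}=1$ respectively.
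- In case (iv), choose $X$ not perpendicular to the given point, or non-singular for the given quadratic form. Then $a=1$.

In each case there are characters $\theta_1,\theta_2$ of $F^\times$ such that $\theta_1(a)\theta_2(a')=1$ on $P_x$, and the order $e$ of $\theta_1$ is at least $(q-1)/2$.

Take a standard basis with $X=\langle e_1\rangle$ and $X'=\langle e_1,e_2\rangle$. Let $\theta$ be the character of the diagonal torus that applies $\theta_1$ and $\theta_2$ to the first two entries. By (B), some constituent $\chi$ lies in the principal series of $\theta$.

Let $h(t)$ be the torus element that multiplies $e_1$ by $t$ and $e_3$ by $t^{-1}$, with the corresponding action on the dual basis vectors if there is a form. Let $\Lambda$ be the set of characters $t\mapsto\theta^w(h(t))$ of $F^\times$, where $w$ runs over the Weyl group. This set depends only on $\chi$, and contains $\theta_1$. Each member is a product of at most two of the characters $\theta_i^{\pm1},\theta_i^{\pm q}$, so $|\Lambda|\le81$.

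An automorphism of $T$ changes $\Lambda$ only by raising its members to a power $\pm p^j$. So (A) gives $\varphi(e)\le162cf$, and this bounds $q$. This completes the proof of Theorem 2. $\square$

## 3. Two counterexamples

### 3.1

The lower bound on the rank in Theorem 1 cannot be removed. The Mathieu group $M_{11}$ acts primitively, with rank $4$, on the $66$ blocks of the Witt design $S(4,5,11)$. This action is cometric but not metric [19].

### 3.2

Nor can primitivity be omitted. For $q\equiv1\pmod4$, Moorhouse and Williford [21] construct schemes on double covers of the symplectic dual polar graphs. These are imprimitive and cometric, are not metric, and have arbitrarily many classes. It would be interesting to classify the imprimitive cometric groups of large rank, using Theorem 1 for their primitive sections.
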